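\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\T}[1]{\underline{\mathbf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fit}{\operatorname{fit}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Subtracting best rank-1 approximations is asymptotically optimal
for most tensors of high order}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For a matrix, repeated subtraction of a best rank-1 approximation
produces a best approximation of every rank. For tensors this deflation
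procedure fails, and Stegeman and Comon showed that one subtraction may even
increase the rank. We prove that deflation is nevertheless asymptotically
optimal for most tensors of high order. For a Gaussian
$n\times\cdots\times n$ tensor of order $d$, with high probability, $m$ steps
explain the fraction
\[
(1+o(1))\left(1-\exp\left(-m\,(n-1)\,d\log d\,/\,n^d\right)\right)
\]
of the squared norm as $d\to\infty$, uniformly in $n\ge2$ and $m\ge1$. Over
the complex field, no tensor of rank $m$ does asymptotically better. Over the
real field, this is true of approximations without diverging components, and
diverging components can asymptotically save at most half of the terms. The
results extend to unequal dimensions, and to complex symmetric tensors with
$n\ge d$.
\end{abstract}

\section{Introduction}
A tensor of order $d$ over $\K=\R$ or $\K=\C$ is an element of
$\K^{n_1}\otimes\cdots\otimes\K^{n_d}$, which we identify with an
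$n_1\times\cdots\times n_d$ array. The $d$ factors are its modes, and
$(n_1,\ldots,n_d)$ is its format. We assume $n_i\ge2$. Tensors are written as
$\T X$, vectors as ${\bf x}$ and sets as $\mathcal S$. Logarithms are natural.

The rank of $\T Y$ is the least $m$ for which one can write
\begin{equation}
\T Y=\sum_{j=1}^m {\bf x}_{j1}\otimes\cdots\otimes{\bf x}_{jd}\,.
\end{equation}
Approximating a given tensor by such a sum is a basic task in data analysis
and signal processing; see \cite{KB}. For $d\ge3$ it is much harder than for
matrices. The problem is NP-hard \cite{HL}, and a best rank-$m$ approximation
need not exist when $m\ge2$ \cite{DSL}. In the latter case, minimizing
sequences contain diverging components, that is, rank-1 terms that grow
without bound while their sum stays bounded \cite{KDS}.

A best rank-1 approximation always exists. One may therefore subtract it,
subtract a best rank-1 approximation of the residual, and so on. This is
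called {\em deflation}. For matrices, $m$ steps give a best rank-$m$
approximation \cite{EY}. For tensors, Kofidis and Regalia \cite{KR} found
numerically that they do not. Stegeman and Comon \cite{SC} proved that one
step raises the rank of a generic real $2\times2\times2$ tensor of rank 2.
Later work has confirmed that an exact Eckart--Young theorem generically
fails \cite{VNVM}, and has studied the special tensors for which successive
rank-1 approximations lower the rank or terminate \cite{HT} \cite{RHST}.
There are positive results for orthogonally decomposable tensors and their
small perturbations \cite{ZG} \cite{MHG}, and the accuracy of a fixed number
of steps has been analyzed in spiked models \cite{SGDG}.

These results leave open the quantitative question behind \cite{KR} and
\cite{SC}: for a typical tensor, how much is lost by using deflation instead
of a best rank-$m$ approximation?

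In this paper, we show that in high order asymptotically nothing is lost. We
determine the asymptotic fit of $m$ deflation steps to a Gaussian tensor, for
all $m$ at once. Over $\C$, we also determine the best fit of rank $m$, and
the two agree. Thus the Eckart--Young theorem is restored in the limit, at
every rank and uniformly in the dimensions. Over $\R$, deflation matches the
best approximation whose components are suitably bounded, and $2m$ steps are
asymptotically at least as good as any approximation of rank $m$.

The closest earlier results are of three kinds. First, Qi \cite{Qi} bounds
the convergence rate of deflation by the worst case of a single step. In the
format $n\times\cdots\times n$, each step removes at least the fraction
$n^{1-d}$ of the squared residual, and over $\R$ this is sharp for $n=2,4,8$
\cite{LNSU}. The typical rate found here is larger by a factor of order
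$d\log d$. Second, the best rank-1 approximation of a random tensor, which is
the case $m=1$, has been studied in \cite{GFE} \cite{TS} \cite{DM1}
\cite{DM2}. Our upper bound over $\C$ extends the moment argument of
\cite{DM2} from rank 1 to all ranks. Third, deflation is an instance of
matching pursuit \cite{MZ}, and greedy encoders are known to attain the
Gaussian rate-distortion bound, which has the same exponential form as our
formula. These encoders use a dictionary chosen for its covering properties
\cite{JK}, a new random dictionary in each step \cite{VST}, or a new rotation
in each step \cite{NW}. In deflation the dictionary is prescribed and nothing
is randomized again. The difficulty is to control a residual that has
undergone exponentially many adaptive subtractions. We do so by comparing
volumes.

Section 2 defines deflation and the measures of fit. Section 3 gives a
covering estimate and a volume estimate. Section 4 contains the main theorem,
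its consequences and examples, and Section 5 treats symmetric tensors.
Section 6 discusses the scope of the results. The longer proofs are in three
appendices.

\section{Best rank-1 approximation and deflation}
Let $N=n_1\cdots n_d$. Put $\beta=1$ if $\K=\R$ and $\beta=2$ if $\K=\C$. We
write $(\T X,\T Y)$ for the standard inner product, linear in $\T X$, and
$\langle\T X,\T Y\rangle$ for its real part. The tensors form a Euclidean
space of real dimension $M=\beta N$, with Frobenius norm $\|\cdot\|$ and unit
ball $\mathcal B$. Let $\mathcal V$ be the set of rank-1 tensors of norm 1.
For $\T V\in\mathcal V$ and real $\lambda$, we have
$\|\T X-\lambda\T V\|^2=\|\T X\|^2-2\lambda\langle\T X,\T V\rangle+\lambda^2$.
Hence, $\lambda\T V$ is a best rank-1 approximation of $\T X$ when
$\lambda=\langle\T X,\T V\rangle$ equals the spectral norm
\begin{equation}
\|\T X\|_\sigma=\max_{\T V\in\mathcal V}\,\langle\T X,\T V\rangle\,.
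\end{equation}

A {\em deflation sequence} of $\T X$ is given by $\T R_0=\T X$ and
\begin{equation}
\T R_j=\T R_{j-1}-\lambda_j\T V_j\,,\qquad
\lambda_j=\langle\T R_{j-1},\T V_j\rangle=\|\T R_{j-1}\|_\sigma\,,\qquad
\T V_j\in\mathcal V\,.
\end{equation}
Ties may be broken in any way. Since $\T R_j$ is orthogonal to $\T V_j$,
\begin{equation}\label{eq-energy}
\|\T X\|^2-\|\T R_m\|^2=\lambda_1^2+\cdots+\lambda_m^2\,.
\end{equation}

The fit of an approximation $\T Y$ to $\T X\neq0$ is
$\fit(\T Y)=1-\|\T X-\T Y\|^2/\|\T X\|^2$. We compare three quantities.
\begin{itemize}
\item $f_m=\fit(\T X-\T R_m)$ is the fit of $m$ deflation steps.
\item $f_m^*$ is the supremum of $\fit(\T Y)$ over all $\T Y$ of rank at
most $m$. It does not change if limits of such tensors are admitted.
\item For $K\ge1$, $f_m^{(K)}$ is the supremum of $\fit(\T Y)$ over all sums
$\T Y=\T Y_1+\cdots+\T Y_m$ of tensors of rank at most 1 such that
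\begin{equation}\label{eq-K}
\|\T Y_1\|^2+\cdots+\|\T Y_m\|^2\le K\,\fit(\T Y)\,\|\T X\|^2\,.
\end{equation}
\end{itemize}
Condition (\ref{eq-K}) rules out diverging components: the sum of squares of
the terms may exceed the explained sum of squares by a factor $K$ at most. By
(\ref{eq-energy}), deflation satisfies it with $K=1$. Therefore
\begin{equation}\label{eq-order}
f_m\le f_m^{(K)}\le f_m^*\,.
\end{equation}

Next, we introduce the parameters of the format that govern these fits:
\begin{equation}
D=\sum_{i=1}^d(n_i-1)\,,\qquad p_i=\frac{n_i-1}{D}\,,\qquad
H=\sum_{i=1}^d p_i\log\frac1{p_i}\,.
\end{equation}
Here $D$ counts the parameters of a rank-1 tensor up to scaling. The number
$e^H\le d$ is an effective order, equal to $d$ when all $n_i$ are equal. Put
\begin{equation}\label{eq-Phi}
\kappa=\frac{DH}{N}\,,\qquad\qquad \Phi_m=1-e^{-m\kappa}\,.
\end{equation}
Throughout, $H_0$ and $C$ are sufficiently large absolute constants. We have
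$d\ge e^H$, $d\le D\le d\max n_i$ and $2^{d-1}\max n_i\le N\le e^D$. It
follows that, for $H\ge H_0$,
\begin{equation}\label{eq-sizes}
D\ge2H\,,\qquad \log N\le2D\,,\qquad N\ge DH^2\,.
\end{equation}

A {\em Gaussian tensor} is a standard normal vector in the $M$-dimensional
Euclidean space of tensors. The fits depend only on the direction of $\T X$.
In statements about them, we may therefore equally take $\T X$ uniform in
$\mathcal B$ or on its boundary.

\section{Covering and volume estimates}
Let $\mathcal S_m$ be the set of sums $\sum_{j=1}^m\lambda_j\T V_j$ with
$\T V_j\in\mathcal V$, $\lambda_j\ge0$ and $\sum\lambda_j^2\le1$. Our first
lemma replaces $\mathcal S_m$ by a finite set. As in Maurey's empirical
method \cite{Pis81}, we round at random and without bias, so that the errors
of the terms add in squares.

\begin{lem}\label{lem-net}
There is an absolute constant $C_1$ with the following property. For
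$m\ge0$ and $0<\eta\le1$, there is a set $\mathcal N_m$ of tensors of rank at
most $m$ with
\begin{equation}\label{eq-net}
\log|\mathcal N_m|\le\tfrac12\,\beta mD\left(H+C_1\log(2/\eta)\right),
\end{equation}
such that for every $\T S\in\mathcal S_m$ some random element $\T S'$ of
$\mathcal N_m$ satisfies $\E\,\T S'=\T S$ and $\E\|\T S'-\T S\|^2\le\eta^2$.
\end{lem}

\pf For $m=0$ take $\mathcal N_0=\{0\}$. Let $m\ge1$. A unit sphere of
dimension $k\ge1$ has, for $0<\theta\le1$, a $\theta$-net of at most
$2(k+1)(1+2/\theta)^k\le(12/\theta)^k$ points. Indeed, the balls of radius
$\theta/2$ around a maximal $\theta$-separated set have disjoint interiors
and lie between the spheres of radii $1\pm\theta/2$.

Put $\theta_i=\eta\sqrt{p_i}/4$. The unit vectors in $\K^{n_i}$ with real
first entry form a sphere of dimension $\beta p_iD$. Let $\mathcal C_i$ be a
$\theta_i$-net of it as above. Over $\R$, let $\Omega=\{1\}$. Over $\C$, let
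$\Omega$ be the group of $\lceil\pi/\min\theta_i\rceil$-th roots of unity. As
$p_i\ge1/D$, we have $|\Omega|\le14\sqrt D/\eta$. The set
$\Omega\,\mathcal C_i$ is a $2\theta_i$-net of the unit sphere of $\K^{n_i}$.
Every unit vector thus has real inner product at least $1-2\theta_i^2$ with
one of its points. By separation, the convex hull of
$(1-2\theta_i^2)^{-1}\Omega\,\mathcal C_i$ contains the unit ball.

Let $\T V={\bf x}_1\otimes\cdots\otimes{\bf x}_d$, with unit vectors
${\bf x}_i$. Choose independent random vectors
${\bf x}_i'\in(1-2\theta_i^2)^{-1}\Omega\,\mathcal C_i$ with means
${\bf x}_i$, and let $\T V'$ be their outer product. Then
\begin{equation}\label{eq-atom}
\E\,\T V'=\T V\,,\qquad\qquad \|\T V'\|^2\le1+\eta^2/3\,,
\end{equation}
because $\prod(1-2\theta_i^2)^2\ge1-4\sum\theta_i^2=1-\eta^2/4$. Moreover,
$\T V'$ lies in a set that does not depend on $\T V$ and has at most
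\begin{equation}\label{eq-atoms}
|\Omega|\prod_{i=1}^d(12/\theta_i)^{\beta p_iD}
=|\Omega|\;e^{\beta DH/2}\,(48/\eta)^{\beta D}
\end{equation}
elements.

Now let $\T S=\sum\lambda_j\T V_j$. Round $\lambda_j$ at random to one of the
two neighboring multiples $\lambda_j'$ of $\eta/\sqrt m$, with
$\E\lambda_j'=\lambda_j$. Round $\T V_j$ as above, making all choices
independently. Then $\T S'=\sum\lambda_j'\T V_j'$ has mean $\T S$, and
\[
\E\|\T S'-\T S\|^2\le\sum_{j=1}^m
\left[\left(\lambda_j^2+\frac{\eta^2}{4m}\right)
\left(1+\frac{\eta^2}3\right)-\lambda_j^2\right]\le\eta^2\,.
\]
The nonnegative integers $\lambda_j'\sqrt m/\eta$ have sum at most
$m+m/\eta$. This leaves at most
$\binom{\lfloor2m+m/\eta\rfloor}{m}\le(3e/\eta)^m$ possibilities for them.
Together with (\ref{eq-atoms}), this gives (\ref{eq-net}).\ep

Our second lemma states that few tensors have a poor best rank-1
approximation. Let
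$\mathcal K_r=\{\T Z\in\mathcal B:\|\T Z\|_\sigma\le r\}$. The proof is in
Appendix A.

\begin{lem}\label{lem-vol}
Let $H\ge H_0$ and $\kappa_-=D(H-17)/N$. For all $r,\eta>0$,
\begin{equation}
\frac{\vol(\mathcal K_r+\eta\mathcal B)}{\vol(\mathcal B)}\le
\left(\frac{r}{\sqrt{\kappa_-}}+\eta+3e^{-H/2}\right)^M.
\end{equation}
\end{lem}

The same quantity $DH$ governs both lemmas, with matching leading constants.
This is the source of the optimality of deflation.

\section{Best rank-1 subtraction for tensors of high order}
We first state the main result, and then turn to its consequences and to
examples. Appendix B contains the complete proof.

\begin{thm}\label{t-main}
Let $\T X$ be a Gaussian tensor in a format with $H\ge H_0$. Let $K\ge1$ and
$\varepsilon=C(\log H)/H$. With probability at least $1-10H^{-D}$, the
following holds for all $m\ge1$ and all deflation sequences of $\T X$.
\begin{itemize}
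\item[$(i)$] Over both fields,
$(1-\varepsilon)\,\Phi_m\le f_m\le(1+\varepsilon)\,\Phi_m$.
\item[$(ii)$] Over $\C$, $f_m^*\le(1+\varepsilon)\,\Phi_m$.
\item[$(iii)$] Over $\R$,
$f_m^{(K)}\le\left(1+\varepsilon+C(\log K)/H\right)\Phi_m$ and
$f_m^*\le(1+\varepsilon)\,\Phi_{2m}$.
\end{itemize}
\end{thm}

\noindent{\bf Proof sketch.} Take $\T X$ uniform in $\mathcal B$. The sum
subtracted in the first $m$ steps lies in $\mathcal S_m$. By
Lemma~\ref{lem-net}, it is close to one of about $e^{Mm\kappa/2}$ fixed
tensors. If $\|\T R_m\|_\sigma\le r$, then $\T X$ is close to one of that
many translates of $\mathcal K_r$. By Lemma~\ref{lem-vol}, these occupy a
negligible part of $\mathcal B$ unless $r^2$ is at least about
$\kappa e^{-m\kappa}$. So step $m+1$ explains at least about
$\kappa e^{-m\kappa}$, whatever the earlier steps were. Summing gives the
lower bound in $(i)$. For $(ii)$, we bound the moments of $f_m^*$ by the
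dimensions of the spaces spanned by powers of rank-$m$ tensors. Part $(iii)$
follows from Lemma~\ref{lem-net} and a comparison with the complex case.\ep

Hence, as $H\to\infty$, a complex Gaussian tensor satisfies
\begin{equation}
\inf_{m\ge1}\;f_m/f_m^*\longrightarrow1\qquad\mbox{in probability.}
\end{equation}
Over $\R$, the same is true with $f_m^{(K)}$ in place of $f_m^*$, whenever
$\log K=o(H)$. Without any condition on the components, we have
$f_{2m}\ge(1-2\varepsilon)f_m^*$. Solving $\Phi_m=1-\tau^2$ for $m$ gives
the following.

\begin{cor}
Fix $0<\tau<1$ and let $H\to\infty$. With probability tending to $1$, the
number of deflation steps needed to approximate a Gaussian tensor with
relative error $\tau$ is
\begin{equation}\label{eq-steps}
(1+o(1))\,\frac{2N\log(1/\tau)}{DH}\,.
\end{equation}
Over $\C$, the least rank of an approximation with this error is also given
by $(\ref{eq-steps})$.\ep
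\end{cor}

By a count of parameters, the exact rank of a generic tensor is at least
$N/(D+1)$. Deflation thus reaches any fixed accuracy with fewer terms, by a
factor of order $H$.

The steps need not be computed exactly. A finite search suffices, which for
$2\times\cdots\times2$ tensors takes $N^{O(\log\log N)}$ operations per step.

\begin{cor}
Let $H\ge H_0$. There is a set $\mathcal W\subset\mathcal V$ of at most
$e^{(1+\varepsilon)\beta DH/2}$ tensors such that
Theorem~$\ref{t-main}$ remains true when $\T V_j$ maximizes
$\lambda_j=\langle\T R_{j-1},\T V_j\rangle$ over $\mathcal W$ only.
\end{cor}

\pf Let $\mathcal W$ consist of the normalized nonzero elements of
$\mathcal N_1$, for $\eta=1/H$. Each $\T V\in\mathcal V$ is the mean of a
random element of $\mathcal N_1$ with expected norm at most
$\sqrt{1+\eta^2}$. Hence,
$\lambda_j^2\ge\|\T R_{j-1}\|_\sigma^2/(1+\eta^2)$. Equations
(\ref{eq-energy}) and (\ref{eq-order}) still hold, so Lemma~\ref{lem-res}
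applies to the new residuals. The proof in Appendix B loses only the factor
$1+\eta^2$, which is absorbed in $C$.\ep

In formats of small effective order, including those of order 3, we obtain a
constant factor.

\begin{cor}\label{c-all}
There is an absolute constant $c>0$ such that, in every format and over both
fields, a Gaussian tensor satisfies $f_m\ge c\,f_m^*$ for all $m$ with
probability at least $1-e^{-D}$.
\end{cor}

\pf For $H\ge H_0$, use Theorem~\ref{t-main} and $\Phi_{2m}\le2\Phi_m$; we
may assume $\varepsilon\le1/2$. Let $H<H_0$. Some $p_i$ is at least $e^{-H}$,
so that $n_i\ge e^{-H_0}D$. Every tensor is the orthogonal sum of its $N/n_i$
fibers in mode $i$, and these have rank at most 1. Each step therefore
removes at least the fraction $n_i/N$ of the squared residual, and
$f_m\ge\frac12e^{-H_0}\min(1,mD/N)$.

Choose a constant $A\ge1$ with $A-H_0-2-2\log(3eA)\ge5$. Over $\C$,
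Lemma~\ref{lem-alg} gives $\PP(f_m^*>AmD/N)\le e^{-4mD}$, the case $AmD>N$
being trivial. By (\ref{eq-double}), the same bound holds over $\R$ with
$2A$ in place of $A$. Summing over $m$, we get $f_m^*\le2A\min(1,mD/N)$ for
all $m$, with probability at least $1-e^{-D}$.\ep

The next two examples show that a set of exceptional tensors is unavoidable.

\begin{exa}
{\rm Take a real $2\times2\times2$ tensor of rank 2 whose residual after one
step has rank 3, as in \cite{SC}. It has $f_2<f_2^*=1$. Forming its outer
product with $d-3$ unit vectors changes neither number. So the gap persists
in every order.}\ep
\end{exa}

\begin{exa}
{\rm Over $\R$, let $\T X$ be the real part of $(1,\sqrt{-1})^{\otimes d}$.
Its inner product with the outer product of the vectors
$(\cos\alpha_i,\sin\alpha_i)$ is $\cos(\alpha_1+\cdots+\alpha_d)$. Hence,
$\|\T X\|_\sigma=1$, while $\|\T X\|^2=2^{d-1}$. The symmetric tensors of
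this format form a space of dimension $d+1$ spanned by rank-1 tensors, so
$f_{d+1}^*=1$. On the other hand, (\ref{eq-energy}) gives
\[
\|\T X-\T R_m\|^2
=\sum_{j=1}^m\left(2\lambda_j\langle\T X,\T V_j\rangle-\lambda_j^2\right)
\le m\,.
\]
It follows that $\lambda_{m+1}\le1+\sqrt m$, and
$f_{d+1}\le(d+1)(d+2)\,2^{1-d}$. For this tensor, the fit of deflation is
exponentially smaller than the best fit.}\ep
\end{exa}

\section{Best rank-1 subtraction for symmetric tensors}
Here we consider complex symmetric $n\times\cdots\times n$ tensors of order
$d$, with the Frobenius norm. We let $\mathcal V$ consist of the tensors
${\bf x}^{\otimes d}$ with $\|{\bf x}\|=1$. Deflation now subtracts best
symmetric rank-1 approximations, and $f_m^*$ refers to sums of $m$ symmetric
rank-1 terms. A Gaussian tensor is a standard normal vector in the space of
symmetric tensors. We define $\Phi_m$ by (\ref{eq-Phi}), with
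\begin{equation}\label{eq-sympar}
N=\binom{n+d-1}{d}\,,\qquad D=n-1\,,\qquad H=\log d\,.
\end{equation}

\begin{thm}\label{t-sym}
Let $\T X$ be a complex symmetric Gaussian tensor with $n\ge d\ge e^{H_0}$,
and let $\varepsilon=C(\log H)/H$. With probability at least $1-10H^{-D}$,
\[
(1-\varepsilon)\,\Phi_m\le f_m\le f_m^*\le(1+\varepsilon)\,\Phi_m
\]
for all $m\ge1$ and all deflation sequences of $\T X$.
\end{thm}

\noindent{\bf Proof sketch.} The proof of Theorem~\ref{t-main} uses three
properties of $\mathcal V$: a bound on the moments of inner products, a
rounding without bias, and a bound on the dimension spanned by powers. In
each respect, the symmetric rank-1 tensors behave like those of a format with
$d$ modes and $(n-1)/d$ parameters per mode. The details are in
Appendix C.\ep

\section{Discussion}
Subtracting a best rank-1 approximation need not lower the rank of a tensor
\cite{SC}, and this has been taken as a sign that deflation gives poor
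low-rank approximations. For most tensors of high order, the two matters turn
out to be separate. Deflation attains the fit $\Phi_m$ up to a factor tending
to 1. Over $\C$, joint optimization of all $m$ terms improves on this only by
a factor tending to 1, even if components may diverge.

The results have four limitations. First, they are asymptotic in the
effective order. The error $\varepsilon$ decreases slowly, and we have not
tried to make the constants small. For order 3 we prove only
Corollary~\ref{c-all}, and the limit of $f_m$ for $n\times n\times n$ tensors
with $m$ proportional to $n^2$ remains open. Second, over $\R$ we do not know
whether $\Phi_{2m}$ can be replaced by $\Phi_m$ in
Theorem~\ref{t-main}\,$(iii)$. This amounts to asking whether diverging
components improve the leading term of the fit to a typical real tensor.
Third, we determine the squared relative error $1-f_m$ only up to an additive
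term $\varepsilon$. We make no claim of optimality once the residual is
smaller than that. Fourth, ``most'' refers to the uniform measure on
directions. Tensors of low rank have measure zero, and the examples of
Section 4 show that they can behave quite differently.

\appendix
\section*{Appendix A: Proof of Lemma~\ref{lem-vol}}
\refstepcounter{section}
Let $\T G$ be a Gaussian tensor. Urysohn's inequality
\cite[chapter 1]{Pis89} states that the volume of a convex body
$\mathcal K\subset\R^M$ is at most that of a ball with the same mean width.
That is,
\begin{equation}\label{eq-ury}
\left(\frac{\vol\mathcal K}{\vol\mathcal B}\right)^{1/M}\le
\frac{\E\max_{\T Z\in\mathcal K}\langle\T Z,\T G\rangle}{\E\|\T G\|}\,.
\end{equation}
To bound the right-hand side, we show that $\T G$ is nearly proportional to
the average of the rank-1 tensors with which it has a large inner product.
This is a second moment computation, of the kind familiar from the random
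energy model \cite{Der}.

Put $Q=\beta D/2$, $q_i=p_iQ$ and $u=\sqrt{2Q(H-16)}$. Note that
$q_i\ge1/2$, $Q\ge H$ and $u\ge2$. Let $g$ be a standard normal variable,
with density $\varphi$, and define
\[
w(t)=\frac{\operatorname{sign}(t)}{2\varphi(u)}\quad\mbox{for }|t|>u\,,
\qquad\qquad w(t)=0\quad\mbox{for }|t|\le u\,.
\]
From $\PP(g>u)\le\varphi(u)/u$ we obtain
\begin{equation}\label{eq-w}
\E|w(g)|\le1/u\,,\qquad\qquad \E\,w(g)^2\le e^{u^2/2}\,.
\end{equation}
Let $\mu$ be the distribution of an outer product of independent uniform unit
vectors. It is isotropic:
$M\int\langle\T Z,\T V\rangle\,\T V\,d\mu(\T V)=\T Z$ for all $\T Z$. Put
\begin{equation}
\T Y=M\int w(\langle\T G,\T V\rangle)\,\T V\,d\mu(\T V)\,.
\end{equation}

\begin{lem}\label{lem-second}
For $H\ge H_0$, we have $\E\|\T Y-\T G\|^2\le6Me^{-H}$.
\end{lem}

\pf Let ${\rm He}_k$ be the monic Hermite polynomials for the weight
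$\varphi$. We have
$\int_u^\infty{\rm He}_k\,\varphi={\rm He}_{k-1}(u)\varphi(u)$ for $k\ge1$.
So the odd function $w$ has the orthonormal expansion
\[
w=\sum_{j\ge0}a_j\,\frac{{\rm He}_{2j+1}}{\sqrt{(2j+1)!}}\,,\qquad\qquad
a_j=\frac{{\rm He}_{2j}(u)}{\sqrt{(2j+1)!}}\,.
\]
By isotropy, the term $j=0$ contributes exactly $\T G$ to $\T Y$. Jointly
normal standard variables $g,g'$ with correlation $\rho$ satisfy
$\E\,{\rm He}_k(g){\rm He}_l(g')=\delta_{kl}\,k!\,\rho^k$. Hence,
\begin{equation}\label{eq-var}
\E\|\T Y-\T G\|^2=M^2\sum_{j\ge1}a_j^2\;\E\rho^{2j+2}\,,
\end{equation}
where now $\rho=\langle\T V,\T W\rangle$ for independent $\T V,\T W$ with
distribution $\mu$.

For independent uniform unit vectors ${\bf x},{\bf y}\in\K^{n_i}$, the
variable $|({\bf x},{\bf y})|^2$ has the beta distribution with parameters
$\beta/2$ and $q_i$. Its moment of order $j+1$ is
$\prod_{l=0}^j(1+q_i/(l+\beta/2))^{-1}$, and the factor $l=0$ equals $1/n_i$.
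Therefore
\begin{equation}\label{eq-mom}
\E\rho^{2j+2}\le\frac{e^{-\psi(j)}}{N}\,,\qquad
\psi(j)=\sum_{i=1}^d\psi_i(j)\,,\qquad
\psi_i(j)=\sum_{l=1}^j\log\left(1+\frac{q_i}{l+1}\right).
\end{equation}
Since $M\le2N$, it remains to show that
$\sum_{j\ge1}a_j^2e^{-\psi(j)}\le3e^{-H}$.

Write $s=Q/j$, so that $q_i=jsp_i$. Using $l+1\le2j$, we get
\begin{equation}\label{eq-psi1}
\psi_i(j)\ge j\log(1+sp_i/2)\,.
\end{equation}
Using $\log(1+x)\ge x/(1+x)$ and $2+q_i\le5q_i$, we also get
\begin{equation}\label{eq-psi2}
\psi_i(j)\ge\sum_{l=1}^j\frac{q_i}{l+1+q_i}
\ge q_i\log\left(1+\frac{j}{2+q_i}\right)
\ge jsp_i\log\left(1+\frac1{5sp_i}\right).
\end{equation}

First, consider the indices $j$ with $s\le5^8$. By (\ref{eq-psi2}),
\[
\psi(j)\ge Q\sum_{i=1}^dp_i\log\frac1{5sp_i}\ge Q(H-9\log5)\ge Q(H-15)\,.
\]
By (\ref{eq-w}), $\sum a_j^2\le e^{Q(H-16)}$. So these indices contribute at
most $e^{-Q}\le e^{-H}$ in total.

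Next, let $s>5^8$. We claim that, for every $i$,
\begin{equation}\label{eq-claim}
\psi_i(j)\ge\tfrac14\,j\,p_i\log(1/p_i)\,\log s\,.
\end{equation}
If $p_i\ge s^{-1/2}$, then (\ref{eq-psi1}) gives
$\psi_i(j)\ge j\log(\sqrt s/2)\ge\frac14j\log s$. This suffices, because
$p_i\log(1/p_i)\le1$. If $p_i<s^{-1/2}$, then
$5s^{1/4}\le s^{3/8}\le p_i^{-3/4}$. The function
$x\mapsto x\log(1+1/(5xp_i))$ is increasing, so (\ref{eq-psi2}) gives
\[
\psi_i(j)\ge js^{1/4}p_i\log\frac1{5s^{1/4}p_i}
\ge\tfrac14\,js^{1/4}p_i\log(1/p_i)\,.
\]
As $s^{1/4}\ge\log s$ for $s>5^8$, this proves (\ref{eq-claim}). Summing over
$i$ yields $e^{-\psi(j)}\le s^{-jH/4}$.

The formula ${\rm He}_k(u)=\E(u+\sqrt{-1}\,g)^k$ and Minkowski's inequality
give $|{\rm He}_{2j}(u)|\le(u+\sqrt{2j})^{2j}$. With
$(2j)!\ge(2j/e)^{2j}$, we obtain
\[
a_j^2\le\left(2e\left(1+\frac{u^2}{2j}\right)\right)^{2j}\le(2esH)^{2j}\,.
\]
Since $\log s>12$, it follows for $H\ge H_0$ that
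\[
a_j^2\,e^{-\psi(j)}\le\left((2eH)^2s^{2-H/4}\right)^j
\le\left((2eH)^2e^{24-3H}\right)^j\le e^{-jH}\,.
\]
These indices contribute at most $2e^{-H}$, and the lemma follows.\ep

\noindent We now prove Lemma~\ref{lem-vol}. For $\T Z\in\mathcal K_r$, we have
\[
\langle\T Z,\T G\rangle=\langle\T Z,\T Y\rangle+\langle\T Z,\T G-\T Y\rangle
\le rM\int|w(\langle\T G,\T V\rangle)|\,d\mu(\T V)+\|\T G-\T Y\|\,.
\]
By (\ref{eq-w}) and Lemma~\ref{lem-second}, the right-hand side has mean at
most $rM/u+\sqrt{6M}\,e^{-H/2}$. Also $\E\|\T G\|\ge\sqrt{M-1}$, since
$\|\T G\|$ has variance at most 1. For
$\mathcal K=\mathcal K_r+\eta\mathcal B$, the right-hand side of
(\ref{eq-ury}) is therefore at most
\[
\frac{rM}{u\sqrt{M-1}}+3e^{-H/2}+\eta\,.
\]
Finally, $u^2(M-1)/M^2=D(H-16)(1-1/M)/N\ge\kappa_-$, because $M\ge H$.\ep

\section*{Appendix B: Proof of Theorem~\ref{t-main}}
\refstepcounter{section}

\subsection*{The lower bound for deflation}
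Put $\kappa_+=D(H+C_1\log(2H))/N$. The following lemma says that no element
of $\mathcal S_m$, however it depends on $\T X$, can make the next deflation
step ineffective.

\begin{lem}\label{lem-res}
Let $H\ge H_0$ and let $\T X$ be uniform in $\mathcal B$. With probability at
least $1-Ne^{-N/H}$, all $m\ge0$ and all $\T S\in\mathcal S_m$ with
$\|\T X-\T S\|\le1$ satisfy
\begin{equation}\label{eq-res}
\|\T X-\T S\|_\sigma\ge\sqrt{\kappa_-}\left(e^{-m\kappa_+/2}-3/H\right).
\end{equation}
\end{lem}

\pf Denote the right-hand side by $r$. Only those $m$ with $r>0$ need to be
considered. By (\ref{eq-sizes}), there are at most
$1+2(\log H)/\kappa\le N$ of them. Fix one, and apply Lemma~\ref{lem-net}
with $\eta=1/H$. Then $|\mathcal N_m|\le e^{Mm\kappa_+/2}$ and
$\mathcal S_m\subset\mathcal N_m+\eta\mathcal B$. If (\ref{eq-res}) fails for
some $\T S$, then $\T X\in\mathcal N_m+\mathcal K_r+\eta\mathcal B$. By
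Lemma~\ref{lem-vol} and $3e^{-H/2}\le1/H$, this has probability at most
\[
e^{Mm\kappa_+/2}\left(e^{-m\kappa_+/2}-1/H\right)^M\le(1-1/H)^M\le e^{-N/H}\,.
\]
Summing over $m$ proves the lemma.\ep

\noindent By (\ref{eq-sizes}), we have $Ne^{-N/H}\le H^{-D}$. Suppose that
$\T X$ satisfies the conclusion of Lemma~\ref{lem-res}, and take any
deflation sequence. By (\ref{eq-energy}), $\T X-\T R_j\in\mathcal S_j$ and
$\|\T R_j\|\le1$. Hence, $\lambda_{j+1}^2\ge\kappa_-\,\gamma(j\kappa_+)$,
where
\[
\gamma(x)=\left(\max\{e^{-x/2}-3/H,\,0\}\right)^2\ge e^{-x}-(6/H)\,e^{-x/2}\,.
\]
The function $\gamma$ is nonincreasing, and $\|\T X\|\le1$. Therefore
\begin{equation}
f_m\ge\sum_{j=1}^m\lambda_j^2
\ge\frac{\kappa_-}{\kappa_+}\int_0^{m\kappa_+}\gamma(x)\,dx
\ge\frac{\kappa_-}{\kappa_+}\left(1-\frac{12}H\right)
\left(1-e^{-m\kappa_+}\right)\ge(1-\varepsilon)\,\Phi_m\,.
\end{equation}
This inequality depends only on the direction of $\T X$. So the lower bound
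in $(i)$ holds for a Gaussian tensor, except with probability $H^{-D}$.

\subsection*{The upper bound over the complex field}
The next lemma is valid in every format. It requires no bound on the
components.

\begin{lem}\label{lem-alg}
Let $\T X$ be a complex Gaussian tensor. For $m\ge1$, $A\ge1$ and $t=AmD/N$,
\[
\PP\left(f_m^*\ge1-e^{-t}\right)\le
2\exp\left(-mD\left[A-H-2t-2\log(3eA)\right]\right).
\]
\end{lem}

\pf Take $\T X$ uniform on the unit sphere. Then $f_m^*$ is the supremum of
$|(\T X,\T Y)|^2$ over all $\T Y$ of norm 1 and rank at most $m$. For
$k\ge0$, the powers $\T Y^{\otimes k}$ of these tensors span a subspace of
the symmetric power ${\rm Sym}^k(\C^N)$. Let $h_k$ be its dimension and $P_k$
the orthogonal projector onto it. Then
$(f_m^*)^k\le\|P_k\T X^{\otimes k}\|^2$. By Schur's lemma, the projector onto
$\T X^{\otimes k}$ has mean $\binom{N+k-1}{k}^{-1}$ times the identity on
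${\rm Sym}^k(\C^N)$. With $a=1-e^{-t}$, Markov's inequality gives
\begin{equation}\label{eq-hk}
\binom{N+k-1}{k}\,a^k\;\PP(f_m^*\ge a)\le h_k\,.
\end{equation}
The numbers $\binom{N+k-1}{k}a^k(1-a)^N$ form a negative binomial
distribution with mean $N(e^t-1)$. At least half of its mass lies on
$k\le L$, where $L=2N(e^t-1)$. Summing (\ref{eq-hk}) over these $k$ yields
\begin{equation}\label{eq-sumh}
\PP(f_m^*\ge a)\le2e^{-Nt}\sum_{k\le L}h_k\,.
\end{equation}

Next, we bound the dimensions. The $l$-th powers of rank-1 tensors lie in a
copy of $\bigotimes_i{\rm Sym}^l(\C^{n_i})$. This space has dimension
\begin{equation}\label{eq-dim}
\prod_{i=1}^d\binom{p_iD+l}{p_iD}
\le\prod_{i=1}^d\left(\frac{e\,(1+l/D)}{p_i}\right)^{p_iD}
=e^{DH}\left(e\,(1+l/D)\right)^D.
\end{equation}
If $\T Y=\T Y_1+\cdots+\T Y_m$, then $\T Y^{\otimes k}$ is a linear
combination of the symmetrizations of
$\T Y_1^{\otimes l_1}\otimes\cdots\otimes\T Y_m^{\otimes l_m}$ with
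$\sum l_j=k$. Put $b=e\,(1+L/(mD))$, and fix $(l_1,\ldots,l_m)$ with
$\sum l_j\le L$. By (\ref{eq-dim}) and the inequality of arithmetic and
geometric means, these products span a space of dimension at most
$e^{mDH}b^{mD}$ as the rank-1 tensors $\T Y_j$ vary. The number of such
tuples is
\[
\binom{\lfloor L\rfloor+m}{m}\le\left(e\,(1+L/m)\right)^m\le b^{mD}\,.
\]
Hence, $\sum_{k\le L}h_k\le e^{mDH}b^{2mD}$. Finally,
$L/(mD)=2A(e^t-1)/t\le2Ae^t$, so that $b\le3eAe^t$. Substituting this into
(\ref{eq-sumh}) proves the lemma.\ep

\noindent We apply the lemma with $A=H+9\log H$. If $m\kappa\le\log H$, then
$t\le2\log H$. Also $2\log(3eA)\le4\log H$, so the bound of the lemma is at
most $2H^{-mD}$. By concavity, $1-e^{-t}\le(A/H)\,\Phi_m$. If
$m\kappa>\log H$, then $\Phi_m>1-1/H$, and
$f_m^*\le1\le(1+\varepsilon)\Phi_m$ for every tensor. In both cases,
\begin{equation}\label{eq-cx}
\PP\left(f_m^*>(1+\varepsilon)\,\Phi_m\right)\le2H^{-mD}\,.
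\end{equation}
Summing over $m$ shows that $(ii)$ holds except with probability $4H^{-D}$.

\subsection*{The upper bounds over the real field}
Let $\T X_1$ and $\T X_2$ be independent real Gaussian tensors. Then
$\T X_1+\sqrt{-1}\,\T X_2$ is a complex Gaussian tensor. If $\T Y_1$ and
$\T Y_2$ have rank at most $m$ and fit greater than $a$ to $\T X_1$ and
$\T X_2$, then $\T Y_1+\sqrt{-1}\,\T Y_2$ has rank at most $2m$ and fit
greater than $a$. Hence,
\begin{equation}\label{eq-double}
\PP_{\R}(f_m^*>a)^2\le\PP_{\C}(f_{2m}^*>a)\,.
\end{equation}
By (\ref{eq-cx}), the second bound in $(iii)$ holds for all $m$, except with
probability $\sum_m\sqrt2\,H^{-mD}\le3H^{-D}$.

For the first bound, take $\T X$ uniform on the unit sphere, and let
$\mathcal N_m$ be given by Lemma~\ref{lem-net} with $\eta=(KH)^{-1/2}$.
Suppose $\T Y$ satisfies (\ref{eq-K}) and has fit $F>0$. Then
$\T S=\T Y/\sqrt{KF}$ lies in $\mathcal S_m$. Its rounding $\T S'$ has no
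bias, so
\[
\E\,\|\T X-\sqrt{KF}\,\T S'\|^2\le\|\T X-\T Y\|^2+KF\eta^2=1-(1-1/H)F\,,
\]
where the mean is over the rounding only. Thus some nonzero element of
$\mathcal N_m$ makes an angle $\alpha$ with $\T X$ such that
$\cos^2\alpha\ge(1-1/H)F$.

For a fixed nonzero tensor, $\sin^2\alpha$ has the beta distribution with
parameters $(N-1)/2$ and $1/2$. Rescaling the variable in the beta integral
shows that $\PP(\sin^2\alpha\le x)\le x^{(N-1)/2}$ for $0\le x\le1$. Put
\[
t=\frac{mD}{N-1}\left(H+C_1\log(2\sqrt{KH})+2\log H\right).
\]
By (\ref{eq-net}), the probability that some nonzero element of
$\mathcal N_m$ has $\cos^2\alpha\ge1-e^{-t}$ is at most
$|\mathcal N_m|\,e^{-(N-1)t/2}\le H^{-mD}$. Outside this event,
\[
f_m^{(K)}\le\frac{1-e^{-t}}{1-1/H}\le\frac{t}{m\kappa}\cdot\frac{\Phi_m}{1-1/H}
\le\left(1+\frac{C\log(KH)}{H}\right)\Phi_m\,.
\]
So the first bound in $(iii)$ holds for all $m$, except with probability
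$2H^{-D}$.

By (\ref{eq-order}), the upper bound in $(i)$ follows from $(ii)$ over $\C$,
and from the case $K=1$ of $(iii)$ over $\R$. The exceptional probabilities
add up to at most $5H^{-D}$ over $\C$ and $8H^{-D}$ over $\R$.
Theorem~\ref{t-main} is proved.\ep

\section*{Appendix C: Proof of Theorem~\ref{t-sym}}
\refstepcounter{section}
We use the parameters (\ref{eq-sympar}), with $\beta=2$ and $p_i=1/d$. Since
$n\ge d$ and $D^2/2\le N\le2^{n+d-1}$, the inequalities (\ref{eq-sizes})
hold. Apart from these, the complex case of Theorem~\ref{t-main} depends on
the format only through the isotropy of $\mu$ and the moment bound
(\ref{eq-mom}), the dimension bound (\ref{eq-dim}), and the rounding
(\ref{eq-atom})--(\ref{eq-atoms}). We verify their symmetric versions in turn.

Let $\mu$ be the distribution of ${\bf x}^{\otimes d}$ for a uniform unit
vector ${\bf x}$. It is invariant under multiplication by scalars of modulus
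1, and it is isotropic by Schur's lemma. We have
$|\rho|\le|({\bf x},{\bf y})|^d$ and $\prod_{l=1}^d(1+D/l)=N$. Hence,
\[
\E\rho^{2j+2}\le\prod_{l=1}^{d(j+1)}\left(1+\frac Dl\right)^{-1}
\le\frac1N\prod_{l=1}^j\left(1+\frac{D/d}{l+1}\right)^{-d}.
\]
This is (\ref{eq-mom}) with $Q=D$ and $q_i=D/d\ge1/2$. So Appendix A applies
unchanged.

The $l$-th powers of symmetric rank-1 tensors lie in
${\rm Sym}^{dl}(\C^n)$. This space has dimension
$\binom{D+dl}{D}\le e^{DH}(e\,(1+l/D))^D$, as required in (\ref{eq-dim}).

It remains to construct the rounding. Put $\theta=\eta/(10\sqrt d)$. As in
Lemma~\ref{lem-net}, there is a set $\mathcal C$ of at most
$(12/\theta)^{2D}$ unit vectors such that every unit vector ${\bf x}$
satisfies $|({\bf c},{\bf x})|\ge1-\theta^2/2$ for some
${\bf c}\in\mathcal C$. Let $\Omega$ be the group of
$\lceil10/\eta\rceil$-th roots of unity, and let
$\mathcal W=\{\omega\,{\bf c}^{\otimes d}:\omega\in\Omega,\
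{\bf c}\in\mathcal C\}$. We claim that every symmetric $\T Z$ satisfies
\begin{equation}\label{eq-norming}
\max_{\T W\in\mathcal W}\langle\T Z,\T W\rangle\ge
(1-\eta^2/8)\,\max_{\T V\in\mathcal V}\langle\T Z,\T V\rangle\,.
\end{equation}

Scale $\T Z$ so that the maximum on the right is 1, and let it be attained at
${\bf x}^{\otimes d}$. The polynomial $P({\bf y})=({\bf y}^{\otimes d},\T Z)$
satisfies $P({\bf x})=1$ and $|P({\bf y})|\le\|{\bf y}\|^d$. Choose ${\bf c}$
for ${\bf x}$ as above. Write ${\bf c}=a({\bf x}+t{\bf z})$, with ${\bf z}$ a
unit vector orthogonal to ${\bf x}$. Then $|a|\ge1-\theta^2/2$ and
$|t|^2\le2\theta^2$. The polynomial $F(\zeta)=P({\bf x}+\zeta{\bf z})$ has
$F(0)=1$ and $|F(\zeta)|\le(1+|\zeta|^2)^{d/2}$. It follows that $F'(0)=0$,
and that $|F(\zeta)-1|\le3$ for $|\zeta|\le d^{-1/2}$. The Schwarz lemma
gives $|F(t)-1|\le3d|t|^2$. Hence,
\[
|P({\bf c})|\ge(1-d\theta^2/2)(1-6d\theta^2)\ge1-0.07\,\eta^2\,.
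\]
The best choice of $\omega$ loses at most a factor
$\cos(\pi\eta/10)\ge1-0.05\,\eta^2$. This proves (\ref{eq-norming}).

By separation, every $\T V\in\mathcal V$ is the mean of a random element of
$(1-\eta^2/8)^{-1}\mathcal W$. This element satisfies (\ref{eq-atom}), and
$|\mathcal W|\le|\Omega|\,e^{DH}(120/\eta)^{2D}$ takes the place of
(\ref{eq-atoms}). So Lemma~\ref{lem-net} holds for symmetric tensors, after
enlarging $C_1$. The first two parts of Appendix B now prove
Theorem~\ref{t-sym}.\ep

\begin{thebibliography}{99}

\bibitem{DM1} {\sc S. Dartois and B. McKenna} (2024) Injective norm of real
and complex random tensors I: From spin glasses to geometric entanglement.
arXiv:2404.03627.

\bibitem{DM2} {\sc S. Dartois and B. McKenna} (2026) A moment-based approach
to the injective norm of random tensors. arXiv:2603.01342.

\bibitem{Der} {\sc B. Derrida} (1981) Random-energy model: An exactly
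solvable model of disordered systems. {\em Physical Review B}, {\bf 24},
2613--2626.

\bibitem{DSL} {\sc V. de Silva and L.-H. Lim} (2008) Tensor rank and the
ill-posedness of the best low-rank approximation problem. {\em SIAM J. Matrix
Anal. Appl.}, {\bf 30}, 1084--1127.

\bibitem{EY} {\sc C. Eckart and G. Young} (1936) The approximation of one
matrix by another of lower rank. {\em Psychometrika}, {\bf 1}, 211--218.

\bibitem{GFE} {\sc D. Gross, S.T. Flammia and J. Eisert} (2009) Most quantum
states are too entangled to be useful as computational resources.
{\em Physical Review Letters}, {\bf 102}, 190501.

\bibitem{HL} {\sc C.J. Hillar and L.-H. Lim} (2013) Most tensor problems are
NP-hard. {\em Journal of the ACM}, {\bf 60}, article 45.

\bibitem{HT} {\sc E. Horobe\c t and E. Teixeira Turatti} (2023) When does
subtracting a rank-one approximation decrease tensor rank? arXiv:2303.14985.

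\bibitem{JK} {\sc H. Jeong and Y.-H. Kim} (2009) Sparse linear
representation. arXiv:0905.1990.

\bibitem{KR} {\sc E. Kofidis and P.A. Regalia} (2002) On the best rank-1
approximation of higher-order supersymmetric tensors. {\em SIAM J. Matrix
Anal. Appl.}, {\bf 23}, 863--884.

\bibitem{KB} {\sc T.G. Kolda and B.W. Bader} (2009) Tensor decompositions and
applications. {\em SIAM Review}, {\bf 51}, 455--500.

\bibitem{KDS} {\sc W.P. Krijnen, T.K. Dijkstra and A. Stegeman} (2008) On the
non-existence of optimal solutions and the occurrence of ``degeneracy'' in
the Candecomp/Parafac model. {\em Psychometrika}, {\bf 73}, 431--439.

\bibitem{LNSU} {\sc Z. Li, Y. Nakatsukasa, T. Soma and A. Uschmajew} (2018)
On orthogonal tensors and best rank-one approximation ratio. {\em SIAM J.
Matrix Anal. Appl.}, {\bf 39}, 400--425.

\bibitem{MZ} {\sc S.G. Mallat and Z. Zhang} (1993) Matching pursuits with
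time-frequency dictionaries. {\em IEEE Transactions on Signal Processing},
{\bf 41}, 3397--3415.

\bibitem{MHG} {\sc C. Mu, D. Hsu and D. Goldfarb} (2015) Successive rank-one
approximations for nearly orthogonally decomposable symmetric tensors.
{\em SIAM J. Matrix Anal. Appl.}, {\bf 36}, 1638--1659.

\bibitem{NW} {\sc A. No and T. Weissman} (2014) Rateless lossy compression
via the extremes. arXiv:1406.6730.

\bibitem{Pis81} {\sc G. Pisier} (1981) Remarques sur un r\'esultat non
publi\'e de B. Maurey. {\em S\'eminaire d'Analyse Fonctionnelle 1980--1981},
\'Ecole Polytechnique, expos\'e 5.

\bibitem{Pis89} {\sc G. Pisier} (1989) {\em The Volume of Convex Bodies and
Banach Space Geometry}. Cambridge University Press.

\bibitem{Qi} {\sc L. Qi} (2011) The best rank-one approximation ratio of a
tensor space. {\em SIAM J. Matrix Anal. Appl.}, {\bf 32}, 430--442.

\bibitem{RHST} {\sc \'A. Ribot, E. Horobe\c t, A. Seigal and E. Teixeira
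Turatti} (2024) Decomposing tensors via rank-one approximations.
arXiv:2411.15935.

\bibitem{SGDG} {\sc M.E.A. Seddik, M. Guillaud, A. Decurninge and J.H. de
Morais Goulart} (2023) On the accuracy of Hotelling-type asymmetric tensor
deflation: A random tensor analysis. arXiv:2310.18717.

\bibitem{SC} {\sc A. Stegeman and P. Comon} (2010) Subtracting a best rank-1
approximation may increase tensor rank. {\em Linear Algebra and its
Applications}, {\bf 433}, 1276--1300. arXiv:0906.0483.

\bibitem{TS} {\sc R. Tomioka and T. Suzuki} (2014) Spectral norm of random
tensors. arXiv:1407.1870.

\bibitem{VNVM} {\sc N. Vannieuwenhoven, J. Nicaise, R. Vandebril and
K. Meerbergen} (2014) On generic nonexistence of the Schmidt--Eckart--Young
decomposition for complex tensors. {\em SIAM J. Matrix Anal. Appl.},
{\bf 35}, 886--903.

\bibitem{VST} {\sc R. Venkataramanan, T. Sarkar and S. Tatikonda} (2012)
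Lossy compression via sparse linear regression: Computationally efficient
encoding and decoding. arXiv:1212.1707.

\bibitem{ZG} {\sc T. Zhang and G.H. Golub} (2001) Rank-one approximation to
high order tensors. {\em SIAM J. Matrix Anal. Appl.}, {\bf 23}, 534--550.

\end{thebibliography}
\end{document}
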